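\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Sat}{\mathbb{S}}
\newcommand{\AU}{\mathbf{AU}}
\newcommand{\AUp}[1]{\AU\langle #1\rangle}
\newcommand{\Con}{\mathfrak{Con}}
\newcommand{\Mods}[2]{#1\text{-}\mathbf{Mod}_s(#2)}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\cons}{\mathsf{cons}}

\begin{document}

\title{Cliques and contexts for arithmetic universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
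A short proof is given of Vickers's theorem that the 2-category $\Con$ of
contexts maps fully and faithfully, on 1-cells and 2-cells, to the opposite of
the 2-category of arithmetic universes (AUs) and strict AU-functors.

A context $\T$ is saturated under the rules for equivalence extensions. The
\emph{cliques} of object equalities in the saturation form an AU, which has the
classifying AU of $\T$ as a retract. This retraction shows that the syntax
accounts for all objects, all morphisms, and all equalities between them.

The 2-category laws for $\Con$, previously established on the way to the
theorem, become consequences. So do finite pie limits and pullbacks of extension
maps. Neither choice nor excluded middle is used.
\end{abstract}

\section{Introduction}

Arithmetic universes were proposed in~\cite{Vic99} as a setting in which the
generalized spaces of topos theory can be studied without fixing a base topos.
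In~\cite{Vic19}, Vickers gives them a finitary syntax. A space is described by a
\emph{context} $\T$, a finite sketch in which every universal construction
defines a fresh node, and $\T$ presents an arithmetic universe $\AUp{\T}$. A map
from $\T$ to $\U$ translates $\U$ into an \emph{equivalence extension} of $\T$,
that is, into $\T$ enlarged by finitely many derived ingredients. Two maps are
identified if they differ only by \emph{object equalities}, which record that
one construction has been performed twice on equal data.

The main theorem of~\cite{Vic19} (Theorem~51 in the journal version) justifies
these definitions: they make a 2-category $\Con$, and
\[
  \Con(\T,\U)\;\cong\;\AU_s(\AUp{\U},\AUp{\T}),
\]
where $\AU_s$ consists of AUs, strict AU-functors and natural transformations.
The applications in~\cite{Vic17,HV18} take the theorem from~\cite{Vic19}, and we
know of no other proof. The purpose of this paper is to give a simpler one
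(Theorem~\ref{thm:main}), with the definitions unchanged.

\emph{The original proof:}
Vickers first shows that object equalities are unique, composable and
invertible, up to equivalence extension (his Section~6).%
\footnote{Section numbers for~\cite{Vic19} are those of the 2016 preprint.}
He then extends 2-cells along equivalence extensions, rule by rule, in order to
define whiskering (Section~7). From this he obtains the category $\Con$, its
universal property, an arrow endofunctor and the interchange law (Section~8).
Finally he identifies one hom-category of $\Con$ with $\AUp{\T}$ (Section~9).
We use none of those results. Our argument has three steps.

\emph{Saturation} (Section~\ref{sec:sat}):
Applying all the rules repeatedly to $\T$ gives a category $\C$ in which the AU
constructions exist. This is the small object argument, applied to sketches as
in Makkai~\cite{Mak97}; see also~\cite{Bid20}. The difficulty is that $\C$ has
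many copies of each construction, while the universal property of $\AUp{\T}$
needs chosen ones and a strict model. If $\T$ declares two terminal nodes, for
instance, then no choice in $\C$ makes the evident model strict.

\emph{Cliques} (Section~\ref{sec:cliques}):
We take the collection of all the copies as the chosen construction. Such
collections are the cliques of Joyal and Street~\cite{JS91}, and their use in
place of choices is the idea of Makkai's anafunctors~\cite{Mak96}. Our
observation is that the cliques \emph{made of object equalities} form an AU with
a strict model of $\T$ and a strict functor to $\AUp{\T}$. As in Freyd's gluing
argument~\cite{LS86}, freeness gives that functor a section. All the
completeness properties we need can be read off from the section.

\emph{Full faithfulness} (Section~\ref{sec:con}):
It follows that context maps name all strict AU-functors, and that two are
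identified exactly when they name the same one. We prove this before knowing
that $\Con$ is even a category, so its laws can be inherited from $\AU_s$.

Sections~\ref{sec:AU} and~\ref{sec:sk} recall the definitions, with proofs of
the elementary facts needed. Those facts, and the matching of rules to axioms in
Lemma~\ref{lem:sat}, are common to our proof and Vickers's. The only result we
import is the existence of $\AUp{\T}$, from~\cite{PV07}.

\emph{Note on notation:}
As in~\cite{Vic19}, $uv$ means $u$ followed by $v$, and is also written
$v\circ u$.

\section{Arithmetic universes}\label{sec:AU}

A \emph{parametrized list object} on $A$ is an object $L$ with morphisms
$\varepsilon\colon 1\to L$ and $\cons\colon A\times L\to L$ such that, for any
$y\colon B\to Y$ and $g\colon A\times Y\to Y$, exactly one
$r\colon L\times B\to Y$ satisfies
\[
  r(\varepsilon,z)=y(z),\qquad r(\cons(x,l),z)=g(x,r(l,z)).
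\]

We consider five kinds of \emph{construction}: terminal objects, pullbacks,
initial objects, pushouts and parametrized list objects. Each is performed on a
diagram, its \emph{data} (respectively empty, an opspan, empty, a span, an
object), and yields a \emph{vertex} with \emph{structure morphisms}. Products are
pullbacks over a terminal object. A list construction has vertex $L$, and comes
with a terminal object and a product $A\times L$ over it. A \emph{fillin} is a
morphism supplied by a universal property.

\begin{definition}\label{def:AU}
An \emph{unchosen AU} is a category in which constructions of the five kinds
exist on all data, and in which the following morphisms are invertible.
\begin{enumerate}
\item (Stability) Any morphism to an initial object. Also, for any morphism
  $w\colon W\to Q$ to the vertex of a pushout, the fillin to $W$ from the
  pushout of the span obtained by pulling back along $w$.
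\item (Balance) Any morphism whose kernel pair has equal projections and whose
  cokernel pair has equal injections.
\item (Exactness) The fillin from any equivalence relation to the kernel pair of
  its coequalizer.
\end{enumerate}
An \emph{AU} has in addition a chosen construction of each kind on all data, the
list constructions using the chosen terminal and products. A \emph{strict
AU-functor} is a functor preserving the choices up to equality.
\end{definition}

These are the models and homomorphisms of the quasiequational theory
in~\cite[Section~2]{Vic19}, whose further operators name the fillins and
inverses. We shall not need the description of AUs as list arithmetic
pretoposes.

\begin{lemma}\label{lem:comp}
In an unchosen AU, take two constructions of the same kind, on data $d$ and
$d'$. For each morphism of diagrams $\delta\colon d\to d'$ there is a unique
\emph{comparison} $\delta_*$ between the vertices that commutes with the
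structure morphisms. For lists, this means
\[
  \varepsilon\,\delta_*={!}\,\varepsilon',\qquad
  \cons\,\delta_*=(\delta\times\delta_*)\,\cons',
\]
where $!$ is the morphism between the two terminals. Comparisons preserve
identities and composites.
\end{lemma}
\begin{proof}
For limits and colimits this is the universal property. For lists, use recursion
with $B=1$, $y=\varepsilon'$ and $g=(\delta\times L')\,\cons'$. The last
assertion follows from uniqueness.
\end{proof}

\section{Sketches, contexts}\label{sec:sk}

All the definitions in this section are from~\cite{Vic19}.

\subsection{Sketches and their models}

A \emph{sketch} is a reflexive graph of \emph{nodes} and \emph{edges}, together
with \emph{commutativities} and \emph{universals}. A commutativity marks a
triangle of edges, and we write $uv\sim w$ when there is one on $u,v,w$.
Identity edges are written $1$, and $u\sim u'$ abbreviates $1u\sim u'$. A
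universal marks a diagram in the shape of a construction. Squares are given by a
diagonal and two commutativities, and a list universal includes a terminal
universal and a pullback universal for the domains of $\varepsilon$ and $\cons$.
\emph{Homomorphisms} of sketches preserve all this, and count as equal when they
agree on nodes and edges.

A \emph{strict model} of $\T$ in an AU $\A$ is a morphism of reflexive graphs
that takes commutativities to commuting triangles and universals to chosen
constructions. A homomorphism of models is a family of \emph{carrier} morphisms,
one for each node, natural with respect to edges. This gives a category
$\Mods{\T}{\A}$. A strict model $M$ has a \emph{reduct} $M|f$ along any sketch
homomorphism $f\colon\U\to\T$, and an image $h\circ M$ under any strict
AU-functor $h$ out of $\A$.

Every quasiequational theory has an initial model~\cite{PV07}. Applying this to
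the theory of AUs, with constants and equations added for $\T$, gives an AU
$\AUp{\T}$ with a \emph{generic} strict model $M_\T$: each strict model of $\T$
in an AU $\A$ is $h\circ M_\T$ for a unique strict $h\colon\AUp{\T}\to\A$. We
say that $h$ \emph{classifies} the model. The same holds for homomorphisms, by
way of the comma AU of~\cite{MV12}.

\begin{lemma}\label{lem:nat}
Let $h_0,h_1\colon\AUp{\T}\to\A$ be strict. Restriction to nodes is a bijection
from natural transformations $h_0\to h_1$ to homomorphisms
$h_0\circ M_\T\to h_1\circ M_\T$.
\end{lemma}
\begin{proof}
We make the arrow category $\A{\downarrow}\A$ an AU. Data there amount to a
morphism $\delta\colon d_0\to d_1$ of data in $\A$. Take the chosen
constructions on $d_0$ and $d_1$, joined by $\delta_*$. Finite limits, finite
colimits and inverses are computed at the two ends, so only recursion needs
checking. Let $(y_0,g_0)$ and $(y_1,g_1)$ commute with $a\colon A_0\to A_1$,
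$b\colon B_0\to B_1$ and $c\colon Y_0\to Y_1$, and let $r_0,r_1$ be their
fillins. Both $r_0c$ and $(a_*\times b)r_1$ solve the recursion on $L_0$ given by
$y_0c$ and $(a\times Y_1)g_1$. Hence they are equal, and $(r_0,r_1)$ is the
unique fillin in $\A{\downarrow}\A$.

By uniqueness of comparisons, a functor to $\A{\downarrow}\A$, or an
interpretation of $\T$ in it, is strict exactly when both its ends are. So the
natural transformations are the strict functors to $\A{\downarrow}\A$ with ends
$h_0,h_1$, and the homomorphisms are the strict models that these classify.
\end{proof}

\subsection{Extensions}

An \emph{extension} $\T\subset\T'$ is a finite sequence of steps, each adjoining
one of the following:
\begin{itemize}
\item a \emph{primitive} node;
\item an edge between existing nodes;
\item a commutativity on an existing triangle;
\item a universal on existing data, all its other ingredients being fresh.
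\end{itemize}
New nodes come with identity edges. An extension can be \emph{reindexed} along a
homomorphism $f\colon\T\to\U$, by performing the same steps on the images of
their data. This gives an extension $\U\subset\U'$ and a homomorphism
$f'\colon\T'\to\U'$ extending $f$.

A \emph{context} is an extension of the empty sketch. List its nodes in order of
introduction, with those of a list step in the order $1$, $L$, $A\times L$. Then
we have the following property.
\begin{quote}
\emph{Freshness:} A primitive node is the vertex of no universal. Every other
node is the vertex of exactly one, whose data involve only earlier nodes.
\end{quote}

The disjoint union $\T\times\U$ of contexts is a context. The context
$\U^{\to}$ extends $\U\times\U$, with its inclusions $i_0,i_1$, by an edge
$\theta_X\colon i_0(X)\to i_1(X)$ for each node $X$, and for each edge
$u\colon X\to Y$ an edge $\theta_u$ with
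\[
  \theta_X\,i_1(u)\sim\theta_u,\qquad i_0(u)\,\theta_Y\sim\theta_u.
\]
Its strict models are the homomorphisms between strict models of $\U$. A
homomorphism $f$ of contexts induces one, $f^\to$, between these arrow contexts.
There is likewise a context $\U^{\to\to}$ for composable pairs of homomorphisms.

\subsection{Equivalence extensions}

An \emph{equivalence extension} $\T\Subset\T'$ is an extension made by finitely
many applications of the following \emph{rules}.
\begin{enumerate}
\item[(R1)] For composable $u,v$, adjoin an edge $w$ with $uv\sim w$.
\item[(R2)] For an edge $u$, adjoin $1u\sim u$ or $u1\sim u$.
\item[(R3)] Given $uv\sim a$, $vw\sim b$, and one of $ub\sim c$ and $aw\sim c$,
  adjoin the other.
\item[(R4)] Adjoin a universal on given data.
\item[(R5)] Given a universal and a cone, cocone or recursion problem $(y,g)$
  for it, adjoin a fillin with its equations.
\item[(R6)] Given two fillins $w,w'$ for the same problem, adjoin $w\sim w'$.
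\item[(R7)] Given an edge $u$ in one of the situations (1)--(3) of
  Definition~\ref{def:AU}, adjoin an edge $v$ with $uv\sim1$ and $vu\sim1$.
\end{enumerate}
In (R5)--(R7) the diagrams are to be \emph{spelt out} in the sketch. This means
that there are universals for the constructions involved, edges for the
composites and fillins involved, and commutativities for the equations,
including those that characterize these auxiliary edges. There are finitely many
rules, each with a finite premiss. They are displayed
in~\cite[Section~5]{Vic19}; nothing below depends on just which auxiliary edges
are used. Reindexing takes equivalence extensions to equivalence extensions.

\begin{lemma}\label{lem:sound}
If $\T\Subset\T'$, then each strict model of $\T$ extends uniquely to a strict
model of $\T'$.
\end{lemma}
\begin{proof}
Consider one rule. For (R4), strictness requires the chosen construction, and
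that serves. For (R1), (R5) and (R7), the new commutativities say that the new
edges are certain composites, fillins or inverses, which exist uniquely in an
AU. The other rules add only equations, true by the category laws and uniqueness
of fillins.
\end{proof}

\subsection{Object equalities}

The \emph{object equalities} of a context are defined inductively. An edge
$\gamma\colon X\to Y$ is one if either
\begin{itemize}
\item $X=Y$ and $\gamma\sim1$; or
\item $X$ and $Y$ are vertices of universals of the same kind, and it is spelt
  out in the context that $\gamma$ is the comparison for a morphism $\delta$
  between their data, the components of $\delta$ being object equalities.
\end{itemize}

\begin{lemma}\label{lem:objeq}
A strict model takes every object equality to an identity morphism.
\end{lemma}
\begin{proof}
The first case is clear. In the second, $\delta$ is taken to an identity by
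induction. So the two universals are taken to the chosen construction on the
same data, and $\gamma$ to the comparison for an identity.
\end{proof}

\subsection{Context maps}\label{sec:maps}

A \emph{context map} $H=(e,f)$ from $\T$ to $\U$ consists of an equivalence
extension $e\colon\T\Subset\T'$ and a homomorphism $f\colon\U\to\T'$. To compose
it with a map $(e_1,f_1)$ out of $\U$, reindex $e_1$ along $f$, obtaining $e_1'$
and $f'$, and take $(ee_1',f_1f')$. The identity map is $(\Id,\Id)$.

Two maps $(e_0,f_0)$, $(e_1,f_1)$ from $\T$ to $\U$ are \emph{objectively equal}
if there are
\begin{itemize}
\item an equivalence extension $e\colon\T\Subset\T''$ and homomorphisms
  $j_\lambda$ with $e_\lambda j_\lambda=e$ ($\lambda=0,1$), and
\item a homomorphism $\gamma\colon\U^\to\to\T''$ with
  $i_\lambda\gamma=f_\lambda j_\lambda$, such that every $\gamma(\theta_X)$ is
  an object equality.
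\end{itemize}
We do not yet claim that this is an equivalence relation.

For a strict model $M$ of $\T$, let $M\cdot H$ be the strict model of $\U$
obtained by extending along $e$ and reducing along $f$. The uniqueness in
Lemma~\ref{lem:sound} gives
\begin{equation}\label{eq:action}
  (M\cdot H)\cdot H'=M\cdot(HH'),\qquad h\circ(M\cdot H)=(h\circ M)\cdot H
\end{equation}
for strict $h$. Define $\AUp{H}\colon\AUp{\U}\to\AUp{\T}$ to classify
$M_\T\cdot H$. This assignment preserves identities, and by~\eqref{eq:action} we
have $\AUp{HH'}=\AUp{H}\circ\AUp{H'}$. By Lemma~\ref{lem:sound} again, it takes
$(e,\Id)$ and $(\Id,e)$ to mutually inverse functors.

\section{Saturation}\label{sec:sat}

Fix a context $\T$. Define
\[
  \T=\T_0\Subset\T_1\Subset\T_2\Subset\cdots
\]
by letting $\T_{n+1}$ apply every rule to every instance of its premiss in
$\T_n$. There are finitely many instances, which we take in lexicographic order.
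The union $\Sat$ is the \emph{saturation} of $\T$. It inherits freshness from
the contexts $\T_n$, and has three further properties.
\begin{enumerate}
\item[(S1)] Any finitely many ingredients of $\Sat$ lie in some $\T_n$.
\item[(S2)] $\Sat$ is closed under the rules. Hence a homomorphism $\U\to\Sat$
  extends along any equivalence extension of $\U$.
\item[(S3)] Each strict model of $\T$ extends uniquely to $\Sat$.
\end{enumerate}
Here (S2) follows from (S1), and (S3) from Lemma~\ref{lem:sound}.

\begin{lemma}\label{lem:sat}
The nodes of $\Sat$, and its edges modulo $\sim$, form a category $\C$ in which
$[u][v]=[w]$ iff $uv\sim w$. Each universal of $\Sat$ is a construction in $\C$,
and $\C$ is an unchosen AU.
\end{lemma}
\begin{proof}
By (R2), and (R3) for the path $(1,u,1)$, we have $1u\sim c$ iff $u1\sim c$. Now
suppose $uv\sim w$. Rule (R3) for the paths $(1,u,v)$ and $(u,v,1)$ gives
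\begin{align*}
  u\sim u' &\quad\Longrightarrow\quad (u'v\sim c \iff w\sim c),\\
  v\sim v' &\quad\Longrightarrow\quad (uv'\sim c \iff w\sim c).
\end{align*}
The binary relation $\sim$ is reflexive by (R2). The first line with $u=u'=1$
says that $v\sim w$ implies $(v\sim c\iff w\sim c)$, so it is an equivalence
relation. The two lines then show that the composites of $u$ and $v$, which
exist by (R1), make up exactly one class, depending only on $[u]$ and $[v]$.
The category laws are (R2) and (R3).

Thus \emph{every triangle of edges that commutes in $\C$ has a commutativity}.
In particular, any cone or cocone in $\C$ on the data of a universal is spelt
out in $\Sat$, as is any fillin for it. So (R5) and (R6) give the limit and
colimit universals their universal properties, and by (R4) there are universals
on all data.

The list property and conditions (1)--(3) of Definition~\ref{def:AU} do not
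depend on which limits and colimits are used to state them, so we may use ones
given by universals. The auxiliary composites and fillins exist in $\C$, and
edges representing them have all the required commutativities. Each instance is
therefore spelt out in $\Sat$. Now (R5) and (R6) give the list property, and
(R7) gives (1)--(3).
\end{proof}

Call a morphism of $\C$ an \emph{object equality} if one of its edges is an
object equality in some $\T_n$. Identities are object equalities. Comparisons in
$\C$ between universals are spelt out in $\Sat$, as in the last proof, so (S1)
gives:
\begin{enumerate}
\item[(S4)] If $\delta$ is a morphism in $\C$ between the data of two universals
  of the same kind, and its components are object equalities, then $\delta_*$ is
  an object equality.
\end{enumerate}

Let $F$ be the strict model of $\Sat$ that extends $M_\T$. Since it respects
commutativities, it is also a functor
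\[
  F\colon\C\to\AUp{\T}.
\]
By Lemma~\ref{lem:objeq}, it takes object equalities to identities.

\section{Cliques}\label{sec:cliques}

\begin{definition}
A \emph{clique} is an inhabited subcategory $K$ of $\C$ that has exactly one
morphism $k_{XY}\colon X\to Y$ for each pair $X,Y$ of its objects, every
$k_{XY}$ being an object equality.

A \emph{morphism} of cliques $K\to K'$ is a family of morphisms
$u_{XX'}\colon X\to X'$ in $\C$, for $X\in K$ and $X'\in K'$, such that
$u_{YY'}=k_{YX}\,u_{XX'}\,k'_{X'Y'}$.
\end{definition}

We say that a clique is \emph{represented} by each of its objects, and a
morphism of cliques by each of its members. Given $X\in K$ and $X'\in K'$, every
morphism $X\to X'$ represents exactly one morphism $K\to K'$. Composing
representatives makes the cliques into a category $\K$. A diagram in $\C$
represents one of the same shape in $\K$ if it does so at each position.

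\begin{lemma}\label{lem:clique}
$\K$ is an AU, with choices such that any universal of $\Sat$ whose data
represent $d$ itself represents the chosen construction on $d$. For all data $d$
in $\K$ there is such a universal.
\end{lemma}
\begin{proof}
Each node with its identity is a clique. This defines a full and faithful
functor $\C\to\K$, and a diagram in $\K$ is isomorphic to the image of any
diagram representing it. Finite diagrams have representatives, because cliques
are inhabited. So by Lemma~\ref{lem:sat}, $\K$ is an unchosen AU, and any diagram
represented by a universal is a construction. It remains to make the choices.

Given data $d$ in $\K$ for one kind of construction, consider \emph{all} the
universals of that kind in $\Sat$ whose data represent $d$. There is at least
one, by (R4), and their vertices are distinct, by freshness. For any two, the
morphisms $k$ of the cliques in $d$ form a morphism $\delta$ between their data,
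and $\delta_*$ is an object equality by (S4). The $\delta$s include identities
and are closed under composition, and hence the same holds for the $\delta_*$s.
So the vertices and these comparisons form a clique $K_d$, which we choose as
the vertex on $d$.

For limits and colimits, the equations defining $\delta_*$ say precisely that
the structure edges of all these universals represent the same morphisms of
$\K$. We choose those as the structure morphisms.

For lists, $d$ is a single clique $K$. Take two list universals, on $A,A'\in K$,
with vertices $L,L'$. Their terminal nodes lie in the chosen terminal clique.
Their product nodes therefore lie in the chosen $K\times K_d$, where they are
joined by $k_{AA'}\times k_{LL'}$. The two equations in Lemma~\ref{lem:comp} now
say that $\varepsilon,\varepsilon'$ represent one morphism of $\K$, and so do
$\cons,\cons'$. Again we choose these.
\end{proof}

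The next result is the central step.

\begin{proposition}\label{prop:key}
The functor $F\colon\C\to\AUp{\T}$ is surjective on objects, full and faithful.
If $F(X)=F(Y)$, then there is an object equality $X\to Y$.
\end{proposition}
\begin{proof}
We construct a strict model $N$ of $\Sat$ and strict AU-functors $G,E$ making
this diagram commute.
\[
  \xymatrix@C=1.5cm{
    & {\Sat}\ar[dl]_{F}\ar[d]^{N}\ar[dr]^{F} \\
    {\AUp{\T}}\ar[r]_-{G} & {\K}\ar[r]_-{E} & {\AUp{\T}}
  }
\]

Since $F$ takes object equalities to identities, applying it to representatives
defines a functor $E$. Each chosen construction in $\K$ is represented by a
universal, which $F$ takes to a chosen construction. So $E$ is strict.

Define cliques $N(X)$, with $X\in N(X)$, by recursion along the list of nodes.
For an edge $u\colon X\to Y$, let $N(u)\colon N(X)\to N(Y)$ be the morphism it
represents. If $X$ is primitive, put $N(X)=\{X\}$. Otherwise $X$ is the vertex
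of a unique universal, on data $d$ for which $N(d)$ is already defined, and we
put $N(X)=K_{N(d)}$. This contains $X$, because $d$ represents $N(d)$. By
Lemma~\ref{lem:clique}, $N$ is a strict model, and by construction $E\circ N=F$.

Let $G$ classify the restriction of $N$ to $\T$. The strict models $G\circ F$
and $N$ agree on $\T$, so $G\circ F=N$ by (S3). Also $E\circ G$ fixes $M_\T$, so
$E\circ G=\Id$. The four claims follow.
\begin{itemize}
\item Given an object $Z$ of $\AUp{\T}$, take $X\in G(Z)$. Then
  $F(X)=E(G(Z))=Z$.
\item Given $v\colon F(X)\to F(Y)$, let $u\colon X\to Y$ represent
  $G(v)\colon N(X)\to N(Y)$. Then $F(u)=E(G(v))=v$.
\item If $u,u'\colon X\to Y$ in $\C$ have $F(u)=F(u')$, then $N(u)=N(u')$. Taking
  the members of these families at $(X,Y)$ gives $u=u'$.
\item If $F(X)=F(Y)$, then $N(X)=N(Y)$. This clique contains both $X$ and $Y$,
  and so it contains an object equality between them. \qedhere
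\end{itemize}
\end{proof}

\begin{remark}\label{rem:pred}
A predicative reader need not form the set of all cliques. The recursion
defining $N$ does not use that set, and $\K$ can be replaced by its full
subcategory on the cliques $N(X)$. Indeed, data $d$ with objects $N(X_i)$ are
represented by edges between the nodes $X_i$. If $V$ is the vertex of a
universal on them, then $K_d=N(V)$, so the subcategory is closed under the
chosen constructions.
\end{remark}

\section{The 2-category of contexts}\label{sec:con}

We keep the notation $\T_n$, $\Sat$, $F$ for a given context $\T$.

\subsection{The 1-cells}

\begin{lemma}\label{lem:lift}
Let $c\colon\U\subset\U'$ be an extension, $g\colon\U\to\Sat$ a homomorphism,
and $M$ a strict model of $\U'$ in $\AUp{\T}$ with $M|c=F|g$. Then $g$ extends
to $g'\colon\U'\to\Sat$ with $F|g'=M$.
\end{lemma}
\begin{proof}
We may assume that $c$ is a single step. A primitive node can be lifted because
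$F$ is surjective on objects, and an edge because $F$ is full. For a
commutativity, the image triangle commutes in $\C$ because $F$ is faithful, and
so it has a commutativity in $\Sat$. Adjoining a universal is an equivalence
extension, so in that case $g'$ exists by (S2), and $F|g'=M$ by
Lemma~\ref{lem:sound}.
\end{proof}

\begin{proposition}\label{prop:maps}
Let $\T$ and $\U$ be contexts.
\begin{enumerate}
\item Every strict model of $\U$ in $\AUp{\T}$ is $M_\T\cdot H$ for some context
  map $H$ from $\T$ to $\U$.
\item Two such maps $H_0,H_1$ are objectively equal iff
  $M_\T\cdot H_0=M_\T\cdot H_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) As $\U$ extends the empty sketch, Lemma~\ref{lem:lift} expresses the model as
$F|f$ with $f\colon\U\to\Sat$. By (S1), $f$ lands in some $\T_n$. Take
$H=(\T\Subset\T_n,\,f)$.

(2) Write $H_\lambda=(e_\lambda,f_\lambda)$. Suppose $e,j_\lambda,\gamma$ witness
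objective equality, and let $M$ extend $M_\T$ along $e$. Then $M|j_\lambda$ is
its extension along $e_\lambda$, so $M|\gamma$ is a homomorphism from
$M_\T\cdot H_0$ to $M_\T\cdot H_1$. Its carriers are identities by
Lemma~\ref{lem:objeq}, so the two models are equal.

Conversely, suppose they are equal. By (S2), the inclusion $\T\to\Sat$ extends
along $e_\lambda$ to some $j_\lambda$. Put $g_\lambda=f_\lambda j_\lambda$, so
that $F|g_\lambda=M_\T\cdot H_\lambda$ and hence $F|g_0=F|g_1$. For each node $X$
of $\U$, Proposition~\ref{prop:key} gives an edge
$\gamma_X\colon g_0(X)\to g_1(X)$ that is an object equality. For each edge
$u\colon X\to Y$, the equation
\[
  \gamma_X\,g_1(u)=g_0(u)\,\gamma_Y
\]
holds after applying $F$, and therefore holds in $\C$. By Lemma~\ref{lem:sat}, an
edge representing this composite has the two commutativities needed for an image
of $\theta_u$. So we have $\gamma\colon\U^\to\to\Sat$ with
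$i_\lambda\gamma=g_\lambda$ and $\gamma(\theta_X)=\gamma_X$. By (S1), some
$\T_n$ contains the images of $j_0$, $j_1$ and $\gamma$, and has every $\gamma_X$
as an object equality. Take $e$ to be $\T\Subset\T_n$.
\end{proof}

\begin{corollary}\label{cor:cat}
Objective equality is an equivalence relation, respected by composition.
Contexts, with context maps modulo objective equality, form a category $\Con$,
and $\AUp{-}$ is a full and faithful contravariant functor from $\Con$ to AUs
and strict AU-functors.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:maps}, $H\mapsto\AUp{H}$ is surjective onto the strict
functors $\AUp{\U}\to\AUp{\T}$, and its kernel is objective equality. It
respects identities and composition by Section~\ref{sec:maps}. So composition
descends to the quotient, and satisfies the category laws there.
\end{proof}

\subsection{The 2-cells}

For $H_0,H_1\colon\T\to\U$ in $\Con$, a \emph{2-cell} from $H_0$ to $H_1$ is a
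morphism $\alpha\colon\T\to\U^\to$ of $\Con$ with
$\alpha\,(\Id,i_\lambda)=H_\lambda$. The operations on 2-cells
in~\cite[Section~8.2]{Vic19} are as follows. That they are well defined will be
part of the theorem.
\begin{itemize}
\item The identity on $H$ is $H$ followed by the map $\U\to\U^\to$ that
  interprets the carriers $\theta_X$ as identities.
\item For vertical composition, two composable 2-cells are combined into one
  morphism $\T\to\U^{\to\to}$. This is followed by the map
  $\U^{\to\to}\to\U^\to$ that composes the carriers.
\item Whiskering on the left is composition in $\Con$.
\item Whiskering on the right by $(\Id,f)$ is composition with $(\Id,f^\to)$.
  For $(e,f)$, one first applies the inverse of whiskering by $(\Id,e)$, and
  then whiskers by $(\Id,f)$.
\end{itemize}
Horizontal composition is derived from whiskering and vertical composition.

\begin{theorem}[Vickers]\label{thm:main}
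$\Con$ is a 2-category, and $\AUp{-}\colon\Con\to\AU_s^{op}$ is a 2-functor that
is full and faithful on 1-cells and 2-cells. Thus it gives isomorphisms of
categories
\begin{equation}\label{eq:main}
  \Con(\T,\U)\;\cong\;\Mods{\U}{\AUp{\T}}\;\cong\;\AU_s(\AUp{\U},\AUp{\T}).
\end{equation}
\end{theorem}
\begin{proof}
Corollary~\ref{cor:cat} deals with 1-cells. By Proposition~\ref{prop:maps} for
$\U^\to$ and $\U$, the 2-cells from $H_0$ to $H_1$ correspond bijectively to the
homomorphisms $M_\T\cdot H_0\to M_\T\cdot H_1$. By Lemma~\ref{lem:nat}, these
correspond to the natural transformations $\AUp{H_0}\to\AUp{H_1}$.

Now consider the operations. Each morphism called for in the first two is
specified by a strict model, so it exists uniquely by
Proposition~\ref{prop:maps}. On homomorphisms of models, those two operations
give identities and composites. Left whiskering by $H$ applies $\AUp{H}$ to the
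homomorphism, by~\eqref{eq:action}, and right whiskering by $(\Id,f)$ takes its
reduct along $f$. In each case this is the restriction to nodes of the
corresponding operation on natural transformations. Finally, $(\Id,e)$ and
$(e,\Id)$ give mutually inverse functors. So whiskering by $(\Id,e)$ is
bijective, and its inverse corresponds to whiskering by $\AUp{(e,\Id)}$.

All the operations are therefore well defined, and our bijections carry them to
those of $\AU_s^{op}$. The 2-category laws hold there, and hence in $\Con$.
\end{proof}

Taking $\U$ to be the context $\mathbb{O}$ with just one primitive node, we
recover the concrete description of the classifying AU.

\begin{corollary}
$\AUp{\T}\cong\Con(\T,\mathbb{O})$.
\end{corollary}

\subsection{Limits}

The limit constructions of~\cite[Section~8.3]{Vic19} can now be verified on
models. Recall that finite pie limits are those built from finite products,
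inserters and equifiers~\cite{PR91}. An \emph{extension map} is a morphism
$(\Id,c)$ with $c$ an extension.

\begin{corollary}
$\Con$ has finite pie limits, and pullbacks of extension maps along all
morphisms.
\end{corollary}
\begin{proof}
By~\eqref{eq:main}, it suffices to find cones that become limits of categories
on taking strict models in any AU. We may replace a context $\T$ by any $\T_n$,
since they are isomorphic in $\Con$. By the proof of
Proposition~\ref{prop:maps}(1), we may thus assume that finitely many given
morphisms out of $\T$ all have the form $(\Id,f)$.

For products, use the empty context and disjoint unions.

For the inserter of the maps given by $f_0,f_1\colon\U\to\T$, adjoin to $\T$
edges $\theta_X\colon f_0(X)\to f_1(X)$ and $\theta_u$, with commutativities as
in $\U^\to$. A strict model is then a strict model $M$ of $\T$ with a
homomorphism $\theta\colon M|f_0\to M|f_1$. The homomorphisms are those of
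$\T$-models that commute with $\theta$, as required.

For the equifier of two parallel 2-cells, use Lemma~\ref{lem:lift} to lift their
common model of $\U\times\U$, and then to extend that lift to each of their
models of $\U^\to$. This gives $\alpha,\beta\colon\U^\to\to\T_n$ agreeing on
$\U\times\U$. Adjoining $\alpha(\theta_X)\sim\beta(\theta_X)$ for all $X$ cuts
out the full subcategory of models on which the 2-cells agree.

For the pullback of $(\Id,c)$ along $(\Id,f)$, with $c\colon\U\subset\U'$ and
$f\colon\U\to\T$, reindex $c$ along $f$. A strict model of the result is a pair
of strict models of $\T$ and $\U'$ with equal reducts to $\U$, and the same holds
for homomorphisms.
\end{proof}

\section{Conclusion}

The restriction from sketches to contexts enters the proof at two points. In the
domain of a map, each node has at most one defining universal, which lets us
form the cliques $K_d$ and the strict model $N$. In the codomain, the steps of
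the extension let us lift a strict model one ingredient at a time.

Only finitely many representatives are ever selected at once, and equality of
morphisms in $\C$ is never decided. The proof is therefore constructive, and by
Remark~\ref{rem:pred} it needs no power sets. It does speak of infinite
subcategories of $\C$, and we have not tried to carry it out in the internal
logic of an AU. The cells of $\Con$ remain the finite structures
of~\cite{Vic19}.

Little was used about the particular axioms for AUs: the constructions have
comparisons, and the rules express the axioms. It would be interesting to state
the argument for a general class of structured categories.

\end{document}
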